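\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Hull}{Hull}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\res}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Adding a lot of reals by adding one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the consistency strength of violating $CH$ by adding a
single real without collapsing cardinals. Over a model of $GCH$ it is
exactly $\aleph_2$-many measurable cardinals, so the construction of
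Shelah and Woodin is optimal. Over a model of $CH$ it is exactly one
measurable cardinal, and the real can produce any prescribed number of
Cohen reals. We also answer, without large cardinals, a question of
Gitik on splitting all infinite ground model sets while keeping $GCH$.
\end{abstract}

\maketitle

\section{Introduction}

A Cohen real added to a model of $CH$ leaves $CH$ true, and it does not
bring uncountably many mutually generic Cohen reals with it. Gitik and
Golshani \cite{GG1,GG2} studied pairs of models in which a few Cohen
reals over the larger model yield many over the smaller one. An extreme
relative of this phenomenon goes back to Shelah and Woodin \cite{ShW}.
From $\lambda$-many measurable cardinals they built a model $V$ of $GCH$
and one real $r$ such that $V[r]$ has the same cardinals as $V$ and at
least $\lambda$ reals.\footnote{In a pair $V\subseteq V_1$, both models
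satisfy $ZFC$ and $V$ is an inner model of $V_1$. We write $V_1=V[r]$ if
every set of $V_1$ lies in $L[A,r]$ for some set of ordinals $A\in V$.
The real $r$ is not assumed to be generic.} In the other direction,
Shelah \cite[VII, \S4]{Sh1} showed that if $CH$ holds in $V$ and fails
in $V[r]$, and the cardinals are the same, then there is an inner model
with one measurable cardinal. As far as we know, the gap between these
bounds has remained open even for $\lambda=\aleph_2$.

Our aim is to close this gap. The answer depends on the cardinal
arithmetic of $V$. If $V$ satisfies $GCH$, then $\aleph_2$ reals require
$\aleph_2$-many measurable cardinals. More generally, $\lambda$ reals
require $\lambda$-many, for every $\lambda\geq\aleph_2$ which is not the
successor of a singular cardinal (Theorem \ref{main}). If $V$ is only
asked to satisfy $CH$, then one measurable cardinal is enough for every
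$\lambda$. In that case $V[r]$ can have the same cofinalities as $V$ and
contain $\lambda$-many Cohen reals over $V$ (Theorem
\ref{one}).\footnote{That is, a $V$-generic object for $\CC(\lambda)$,
where $\CC(Y)$ is the poset of finite partial functions from
$Y\times\omega$ to $2$.}

In the last section we show that a local version of the phenomenon needs
no large cardinals and is compatible with $GCH$ in the extension. This
answers a question of Gitik, which was settled for $\aleph_2$ in
\cite{HGE}.

\section{Models of $GCH$}

We begin with a general result in which no large cardinals appear. Its
proof counts transitive collapses, as do the arguments of Vanliere and
Shelah (see \cite{Go} and \cite[VII, \S4]{Sh1}). The new point is that a
set need not be covered by one member of $V$. It is enough to cover it
by a family of members of $V$, and the family may lie outside $V$.

\begin{theorem}\label{count}
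Let $r$ be a real, let $V_1=V[r]$ have the same cardinals as $V$, and
let $\rho$ be regular and uncountable in $V_1$. Suppose that:

$(a)$ in $V$, $2^{<\rho}=\rho$ and $2^{\rho^+}<\rho^{+\omega}$,

$(b)$ in $V_1$, every set of at most $\rho^+$ ordinals is contained in a
union of $\rho$ members of $V$, each of size at most $\rho^+$.

Then $2^{<\rho}=\rho$ in $V_1$.
\end{theorem}

\begin{proof}
Work in $V_1$. Suppose that $\kappa<\rho$ is infinite and that
$X\subseteq\mathcal P(\kappa)$ has size $\rho^+$. Fix a regular
$\theta>\rho^+$ and a set $A\subseteq\theta$ in $V$ with
$X\subseteq L_\theta[A,r]$. All hulls are taken in
$\langle L_\theta[A,r],\in,A,r\rangle$. This structure has definable
Skolem functions, and each of its elements is definable from ordinals.

Call $z\subseteq\theta$ \emph{closed} if $\kappa\subseteq z$ and
$\Hull(z)\cap\theta=z$. For such a $z$, the transitive collapse of
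$\Hull(z)$ is $L_{\bar\theta}[\bar A,r]$, where
$\langle\bar\theta,<,\bar A\rangle\cong\langle z,<,A\cap z\rangle$. The
collapse does not move subsets of $\kappa$. Hence

\begin{itemize}
\item[$(*)$] $X\cap\Hull(z)$ is contained in a set of size $|z|$ which
depends only on the isomorphism type of $\langle z,<,A\cap z\rangle$.
\end{itemize}

Start with $\rho^+$ ordinals whose hull contains $X\cup\kappa$. Apply
$(b)$ and take the ordinals of the hull, alternately, $\omega$ times.
The union is a closed set $z$ such that $X\subseteq\Hull(z)$ and
\[
z=\bigcup_{i<\rho}\ran(e_i),
\]
where each $e_i:\rho^+\to\theta$ belongs to $V$. For $i,j<\rho$ put
\[
R_{ij}=\{(\alpha,\beta):e_i(\alpha)<e_j(\beta)\},\qquad
R_i=\{(\alpha,\alpha):e_i(\alpha)\in A\}.
\]
Each of these is a subset of $\rho^+\times\rho^+$ lying in $V$.

\begin{claim}
There is a sequence $\langle B_\zeta:\zeta<\rho\rangle\in V$ in which
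all the sets $R_{ij}$ and $R_i$ occur.
\end{claim}

\begin{proof}
By $(a)$ they all belong to a set in $V$ of size $\rho^{+n}$ for some
$n<\omega$. If $n>0$, enumerate this set in $V$ in order type
$\rho^{+n}$. As $\rho^{+n}$ is regular in $V_1$, our $\rho$ sets lie in
a proper initial segment, so $n$ can be lowered by one. Repeat until
$n=0$.
\end{proof}

Fix $s:\rho\times\rho\to\rho$ and $s':\rho\to\rho$ such that
$R_{ij}=B_{s(i,j)}$ and $R_i=B_{s'(i)}$.

Let $x\in X$. The sets $\bigcup_{i<\rho}e_i[\delta]$, for
$\delta<\rho^+$, have size at most $\rho$ and form a continuous chain
with union $z$. So for some $\delta\in[\rho,\rho^+)$ the corresponding
set is closed and has $x$ in its hull. Pick a bijection
$g:\rho\to\delta$ in $V$. Since $\rho$ is regular and uncountable, the
same reasoning gives $\varepsilon_x<\rho$, closed under $s$ and $s'$,
such that
\[
z_x=\{e_i(g(\xi)):i,\xi<\varepsilon_x\}
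\]
is closed and $x\in\Hull(z_x)$. Let
\[
T_x=\{(\zeta,\xi,\eta)\in(\varepsilon_x)^3:(g(\xi),g(\eta))\in B_\zeta\}.
\]
Then $T_x\in V$. For $i,j,\xi,\eta<\varepsilon_x$ we have
\begin{align*}
e_i(g(\xi))<e_j(g(\eta))&\iff(s(i,j),\xi,\eta)\in T_x,\\
e_i(g(\xi))\in A&\iff(s'(i),\xi,\xi)\in T_x.
\end{align*}
The functions $s$ and $s'$ do not depend on $x$. Therefore the pair
$(\varepsilon_x,T_x)$ determines the isomorphism type of
$\langle z_x,<,A\cap z_x\rangle$. By $(a)$ there are only $\rho$ such
pairs, and $|z_x|<\rho$ for all $x$. Now $(*)$ gives $|X|\leq\rho$, a
contradiction.
\end{proof}

To obtain $(b)$ we use the core model. Suppose that there is no inner
model with a proper class of measurable cardinals. Then no mouse has a
measurable limit of measurable cardinals. So the core model $\K$ exists,
it satisfies $GCH$, and all its measures have order zero. We quote the
following facts about it.

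\begin{itemize}
\item[(K1)] If $\mu$ is a singular cardinal, then $(\mu^+)^{\K}=\mu^+$.

\item[(K2)] Every universal weasel $\K'$ is an iterate of $\K$, by an
iteration with no truncations and with strictly increasing critical
points. The iteration map from $\K$ to $\K'$ is elementary.

\item[(K3)] Let $\theta$ be a singular cardinal with
$\cf(\theta)\geq\aleph_2$ which is not a limit of measurable cardinals
of $\K$. Then every subset of $\theta$ of size less than $\theta$ is
contained in a member of $\K$ of size less than $\theta$.
\end{itemize}

Here (K1) is the weak covering lemma and (K2) is a theorem of Jensen;
see \cite[Chapter 7]{Ze} for both. Fact (K3) is a case of Mitchell's
covering lemma \cite[\S4]{Mi}.\footnote{The covering lemma puts the set
inside the closure of $\eta\cup C$ under a function of $\K$, where
$\eta<\theta$ and $C$ consists of indiscernibles for measures on
cardinals $\leq\theta$. There are no measures of positive order, so
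$\theta$ is singular in $\K$ (see also \cite{Cox}). Thus $C$ is bounded
in $\theta$. The covering lemma is used in the same way in the proof of
\cite[Theorem 3.9]{GG2}.}

\begin{theorem}\label{cover}
Let $V\subseteq V_1$ have the same cardinals, and let
$\rho\geq\aleph_1$ be a cardinal. Suppose that $V_1$ has no inner model
with a proper class of measurable cardinals, and that the core model of
$V$ has at most $\rho$ measurable cardinals. Then clause $(b)$ of
Theorem \ref{count} holds.
\end{theorem}

\begin{proof}
Work in $V_1$. Suppose that $(b)$ fails, and let $\theta$ be the least
ordinal which contains a counterexample $x$. No $y\in V$ with
$|y|<\theta$ contains $x$, since a bijection in $V$ between $y$ and
$|y|$ would carry $x$ to a counterexample inside $|y|$. So $\theta$ is a
cardinal and $x$ is cofinal in it. Clearly $\theta>\rho^+$. If
$\cf(\theta)\leq\rho$, we could cover $x$ by putting together covers of
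at most $\rho$ of its initial segments. Hence $\theta$ is singular and
$\cf(\theta)=\rho^+$. We reach a contradiction by finding $y\in V$ with
$x\subseteq y$ and $|y|<\theta$.

Let $\K$ and $\K'$ be the core models of $V_1$ and $V$ respectively.
Iterability at this level is absolute, so $\K'$ is a weasel in $V_1$. By
(K1) in $V$ and the agreement of cardinals, it is universal in
$V_1$.\footnote{The measurable cardinals of $\K'$ form a set. So if a
mouse outlasted $\K'$ in a comparison, the $\K'$ side would stop at some
model $\K''$, and $(\mu^+)^{\K''}<\mu^+$ would hold for all large
cardinals $\mu$. But let $\mu=\aleph_{\beta+\tau}$, where $\tau$ is a
large successor cardinal and $\beta>\tau$. Then $\mu$ is singular in $V$
and is fixed by the iteration map, so $(\mu^+)^{\K''}=\mu^+$.} Take the
iteration from $\K_0=\K$ to $\K'$ given by (K2), with models
$\K_\alpha$, maps $i_{\alpha\beta}$ and critical points $\kappa_\alpha$.
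Each $\K_\alpha$ embeds elementarily into $\K'$, so it has at most
$\rho$ measurable cardinals. Let $\gamma$ be the number of critical
points below $\theta$. Then $\K_\gamma$ and $\K'$ have the same subsets
of $\theta$.

\begin{claim}
$\{\kappa_\alpha:\alpha<\gamma\}$ is bounded in $\theta$.
\end{claim}

\begin{proof}
Otherwise $\cf(\gamma)=\rho^+$. For $\alpha<\gamma$ let
$m(\alpha)=i_{\alpha\gamma}(\kappa_\alpha)$. This is a measurable
cardinal of $\K_\gamma$.

Suppose that $m$ takes a value $\kappa^*$ unboundedly often. Then
$\kappa^*\geq\theta$. Every $\xi<\kappa^*$ has the form
$i_{\alpha\gamma}(\bar\xi)$ with $m(\alpha)=\kappa^*$ and
$\bar\xi<\kappa_\alpha$, and then $\xi=\bar\xi<\theta$. So
$\kappa^*=\theta$. As $m$ takes at most $\rho$ values, there is
$\alpha<\gamma$ such that $m$ is constant on $[\alpha,\gamma)$. It
follows that $\kappa_\beta=i_{\alpha\beta}(\kappa_\alpha)$ for all
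$\beta\in[\alpha,\gamma)$. In other words, between $\alpha$ and $\gamma$
a single measure is being iterated.

Let $\nu=(\kappa_\alpha^+)^{\K_\alpha}$. Counting representing functions
gives $|i_{\alpha\beta}(\nu)|\leq|\beta|+|\nu|$ for
$\beta\in[\alpha,\gamma)$. Let $\mu$ be the least limit cardinal above
$\nu$, so that $\mu<\theta$. By the estimate, $\kappa_\beta<\mu$ for all
$\beta<\min(\mu,\gamma)$. Hence $\mu<\gamma$, $\kappa_\mu=\mu$, and
\[
(\mu^+)^{\K'}=(\mu^+)^{\K_\mu}=i_{\alpha\mu}(\nu)<\mu^+.
\]
But $\mu$ has cofinality $\omega$ in $V$, so this contradicts (K1) in
$V$.
\end{proof}

Let $\eta<\theta$ be an infinite ordinal above all $\kappa_\alpha$ with
$\alpha<\gamma$, and let $j=i_{0\gamma}$. Each $\xi\in x$ can be written
as $j(f_\xi)(a_\xi)$, where $f_\xi\in\K$ and
$a_\xi\in[\eta]^{<\omega}$. Since $\eta\leq j(\eta)$ and
$\xi\leq j(\xi)$, we may take $f_\xi:[\eta]^{<\omega}\to\xi+1$.

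In $\K$ there are only $\theta$ bounded functions from
$[\eta]^{<\omega}$ to $\theta$. Also $\theta$ is not a limit of
measurable cardinals of $\K$, because $\cf(\theta)>\rho$. By (K3) there
is a set $z\in\K$ of such functions, with $|z|<\theta$, which contains
every $f_\xi$. Put
\[
y=\theta\cap\{f(a):f\in j(z),\ a\in[\eta]^{<\omega}\}.
\]
Then $x\subseteq y$ and $y\in\K_\gamma$, so $y\in\K'\subseteq V$. Every
element of $j(z)$ is of the form $j(F)(a)$ with $a\in[\eta]^{<\omega}$
and $F:[\eta]^{<\omega}\to z$ in $\K$. Since $\K$ satisfies $GCH$ and
$\theta$ is a limit cardinal, $|j(z)|<\theta$. Thus $|y|<\theta$, as
required.
\end{proof}

Combining the two results we get the lower bound.

\begin{theorem}\label{main}
Let $V$ satisfy $GCH$, let $r$ be a real, and let $V[r]$ have the same
cardinals as $V$. Suppose that in $V[r]$:

$(a)$ $\kappa$ and $\lambda$ are infinite cardinals and
$2^\kappa\geq\lambda>\kappa^+$,

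$(b)$ $\lambda$ is not the successor of a singular cardinal.

Then $V[r]$ has an inner model with at least $\lambda$-many measurable
cardinals.
\end{theorem}

\begin{proof}
Suppose not. Then the core model of $V$ exists, and the set of its
measurable cardinals has some cardinality $\sigma<\lambda$. By $(a)$ and
$(b)$ there is $\rho<\lambda$, regular in $V[r]$, with $\rho\geq\sigma$
and $\rho>\kappa$. Theorems \ref{cover} and \ref{count} give
$2^\kappa\leq\rho$ in $V[r]$, contrary to $(a)$.
\end{proof}

The matching upper bound is due to Shelah and Woodin. We include a
version of their argument so that the two bounds can be compared. Here
and in the next section we use Jensen's coding theorem \cite{BJW,Fr} in
the following form. Let $E$ be a set and let $L[E]$ satisfy $GCH$. Then
$L[E]$ has a class generic extension $L[A]$, where $A\subseteq\omega_1$,
with the same cofinalities and the same reals. It also has a class
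generic extension $L[r]$, where $r$ is a real, with the same
cofinalities.

\begin{theorem}[\cite{ShW}]\label{sw}
Suppose that there are $\lambda$-many measurable cardinals, where
$\lambda$ is infinite. Then there is a pair $V\subseteq V[r]$ of generic
extensions of an inner model, with the same cofinalities, such that $r$
is a real, $V\models GCH$ and $V[r]\models2^{\aleph_0}\geq\lambda$.
\end{theorem}

\begin{proof}
Pass to an inner model $M=L[E]$ of $GCH$, where $E$ is a set, which has
a discrete set $X$ of $\lambda$-many measurable cardinals. Add Prikry
sequences $\langle C_\kappa:\kappa\in X\rangle$ by the Magidor iteration
\cite{Mag}. This preserves cardinals and $GCH$, and the only regular
cardinals which become singular are those in $X$. By \cite{Fu}, a system
$\langle D_\kappa:\kappa\in X\rangle$ of cofinal $\omega$-sequences is
generic for this forcing if and only if
$\bigcup_{\kappa\in X}(D_\kappa\setminus A_\kappa)$ is finite for every
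sequence $\langle A_\kappa:\kappa\in X\rangle\in M$ of measure one sets.

Code the extension by a real $r$, and add $s:X\to2$ over $L[r]$ with
finite conditions. Let $D_\kappa=C_\kappa$ if $s(\kappa)=0$, and let
$D_\kappa=C_\kappa\setminus\{\min C_\kappa\}$ otherwise. By the
criterion, $\langle D_\kappa:\kappa\in X\rangle$ is again generic over
$M$. Let $V$ be the resulting extension of $M$. Then $V[r]=L[r][s]$, and
the pair is as required.
\end{proof}

\begin{corollary}\label{equi}
The following are equiconsistent:

$(a)$ There are a model $V$ of $GCH$ and a real $r$ such that $V[r]$ has
the same cardinals as $V$ and $CH$ fails in $V[r]$.

$(b)$ The same, with cofinalities in place of cardinals.

$(c)$ There are $\aleph_2$-many measurable cardinals.
\end{corollary}

\begin{remark}\label{rem}
$(a)$ Suppose that $GCH$ holds in $V$ and fails at unboundedly many
cardinals in $V[r]$, and that the cardinals are the same. Theorems
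\ref{count} and \ref{cover} then give an inner model with a proper class
of measurable cardinals. This is the hypothesis from which Friedman and
Golshani obtain a form of Easton's theorem by adding a real
\cite{FG,Go}, so it cannot be weakened.

$(b)$ Let $\mu$ be singular. By Theorem \ref{main}, getting $\mu^+$
reals requires $\mu$-many measurable cardinals. If $\cf(\mu)=\omega$,
this many also suffice, by Theorem \ref{sw} and K\"onig's theorem. If
$\cf(\mu)>\omega$, we have not determined the exact bound between $\mu$
and $\mu^+$.

$(c)$ The lower bound in Corollary \ref{equi} uses only that $V$
satisfies $CH$ and $2^{\aleph_2}<\aleph_\omega$.
\end{remark}

\section{Models of $CH$}

The bound on $2^{\aleph_2}$ in Remark \ref{rem}$(c)$ cannot be dropped.
Without it, the strength falls to a single measurable cardinal, however
many reals we ask for.

\begin{theorem}\label{one}
Suppose that $L[U]$ is an inner model with a measurable cardinal, and
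let $\lambda$ be an infinite cardinal. Then there is a pair
$V\subseteq V[r]$ of cardinal preserving extensions of $L[U]$, inside a
class generic extension of $L[U]$, such that:

$(a)$ $r$ is a real, and $V$ and $V[r]$ have the same cofinalities,

$(b)$ $V$ satisfies $CH$,

$(c)$ $V[r]$ contains $\lambda$-many Cohen reals over $V$.
\end{theorem}

The model $V$ will contain a matrix of zeros and ones which is generic
for countable conditions. Along a certain countable set of rows, which
$V$ cannot see, the rows will converge to an object which is generic for
finite conditions. The real $r$ only has to reveal this set of rows.

\begin{lemma}\label{matrix}
Let $M\subseteq N$ be models of $CH$ with the same cofinalities and the
same reals. Suppose that $C\in N$ is a countably infinite subset of an
ordinal $\kappa$, and that no infinite subset of $C$ is in $M$. Put
$I=\lambda\times\omega$. Then in a cofinality preserving generic
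extension of $N$ there are $g:\kappa\times I\to2$ and $s:I\to2$ such
that:

$(a)$ $g$ is generic over $M$ for the poset $\QQ$ of countable partial
functions from $\kappa\times I$ to $2$, as computed in $M$,

$(b)$ $s$ is $\CC(\lambda)$-generic over $M[g]$,

$(c)$ for every $i\in I$ we have $g(c,i)=s(i)$ for all but finitely many
$c\in C$.
\end{lemma}

\begin{proof}
Work in $N$. By \emph{row} $\xi$ we mean the set $\{\xi\}\times I$. A
condition in $\PP$ is a triple $(f,u,t)$ such that
\begin{itemize}
\item $f$ is a countable partial function from $\kappa\times I$ to $2$,
\item $u$ is a finite subset of $C$, and $t\in\CC(\lambda)$,
\item if $c\in C\setminus u$ and $i\in\dom(t)$, then $f(c,i)$ is defined
and equals $t(i)$.
\end{itemize}
We let $(f',u',t')\leq(f,u,t)$ if
\begin{itemize}
\item $\dom(f')\supseteq\dom(f)$, $u'\supseteq u$ and $t'\supseteq t$,
\item the set of points of $\dom(f)$ at which $f'$ differs from $f$ is
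contained in $(C\setminus u)\times(I\setminus\dom(t))$, and it has
finite intersection with each row.
\end{itemize}
This relation is transitive. The rows outside $C\setminus u$ are called
\emph{frozen} in $(f,u,t)$. No extension changes a value in a frozen
row.

If $(f,u,t)$ and $(f',u,t')$ are conditions and $f\cup f'$ is a
function, then $(f\cup f',u,t\cup t')$ extends both. So $\PP$ satisfies
the $\aleph_2$-c.c., by $CH$ and the $\Delta$-system lemma. The next
claim then shows that $\PP$ preserves cofinalities. Its proof adapts the
sealing argument for generic coherent Suslin trees; compare \cite{Es}.

\begin{claim}
$\PP$ is proper.
\end{claim}

\begin{proof}
Let $H$ be a countable elementary submodel of a large $H(\chi)$ which
contains $\PP$, $C$ and a condition $p=(f_0,u^p,t^p)$. List in order
type $\omega$ the elements of $H\cap(\kappa\times I)$. Also list all
quadruples $(D,u,w,t)\in H$ in which $D\subseteq\PP$ is dense,
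$u\subseteq C$ and $w\subseteq u\times I$ are finite, and
$t\in\CC(\lambda)$. We build countable functions
$f_0\subseteq f_1\subseteq\cdots$, each of them in $H$.

At step $k$ let $(D,u,w,t)$ be the $k$-th quadruple. Inside $H$, extend
$f_k$ to a countable function $f_k^+$ whose domain includes $w$,
$C\times\dom(t)$ and the $k$-th element of $H\cap(\kappa\times I)$.
Obtain $\bar f_k$ from $f_k^+$ by reversing its values on $w$, and by
writing $t(i)$ at $(c,i)$ for all $c\in C\setminus u$ and $i\in\dom(t)$.
Then $(\bar f_k,u,t)$ is a condition. Choose
\[
q_k=(h_k,u_k,t_k)\leq(\bar f_k,u,t),\qquad q_k\in D\cap H,
\]
and put $f_{k+1}=f_k^+\cup h_k\res(\dom(h_k)\setminus\dom(f_k^+))$.

Let $f^*=\bigcup_kf_k$. Its domain is $H\cap(\kappa\times I)$, and
$p^*=(f^*,u^p,t^p)$ is a condition below $p$. We show that $p^*$ is
$(H,\PP)$-generic. Let $q=(h,u,t^q)\leq p^*$ and let $D\in H$ be dense.
Put
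\[
w=\{(c,i)\in\dom(f^*):c\in u,\ h(c,i)\neq f^*(c,i)\},\qquad
t=t^q\res(I\cap H).
\]
These are finite subsets of $H$, so $(D,u,w,t)$ was treated at some step
$k$. Compare $h_k$ with $h$ on $\dom(h_k)$, which is a subset of $H$.
\begin{itemize}
\item On the rows outside $C\setminus u$, both agree with $f^*$ reversed
on $w$.
\item On a row $c\in C\setminus u$, both differ from $f^*$ at only
finitely many points. Moreover both take the value $t^q(i)$ at $(c,i)$
whenever $i\in\dom(t^q)\cap H$.
\end{itemize}
Let $h'=h_k\cup h\res(\dom(h)\setminus\dom(h_k))$. Since
$t\subseteq t_k\in H$, the triple $(h',u_k,t_k\cup t^q)$ is a condition.
It extends $q_k$, and by the comparison above it extends $q$. So $q$ is
compatible with an element of $D\cap H$.
\end{proof}

Let $G$ be $\PP$-generic over $N$. Let $g$ be the union, over all
$(f,u,t)\in G$, of the restrictions of $f$ to the frozen rows. Let $s$
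be the union of the third coordinates. We can always enlarge $\dom(f)$
and $u$, so $g$ is total. We can also replace $t$ by any stronger
$t'\in\CC(\lambda)$, because writing $t'$ into the rows of
$C\setminus u$ changes finitely many values in each. Hence $s$ is
$\CC(\lambda)$-generic over $N$. If $(f,u,t)\in G$ and $i\in\dom(t)$,
then $g(c,i)=s(i)$ for all $c\in C\setminus u$. This gives $(c)$.

\begin{claim}
$g$ is $\QQ$-generic over $M$.
\end{claim}

\begin{proof}
The models $M$ and $N$ have the same reals and the same $\omega_1$. So
if a set of $M$ has size at most $\aleph_1$, then all its countable
subsets in $N$ belong to $M$.

Let $\mathcal A\in M$ be a maximal antichain of $\QQ$. By $CH$, the set
$Y=\bigcup\{\dom(a):a\in\mathcal A\}$ has size at most $\aleph_1$. The
set of $c\in C$ such that row $c$ meets $Y$ therefore belongs to $M$,
and so it is finite. Given $(f,u,t)\in\PP$, let $u'$ be the union of $u$
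with this finite set. The function $f\res Y$ is in $M$, so it is
compatible with some $a\in\mathcal A$. Then $(f\cup a,u',t)$ extends
$(f,u,t)$ and forces $a\subseteq g$. Thus the filter
$\{a\in\QQ:a\subseteq g\}$ meets $\mathcal A$.
\end{proof}

Finally, $\QQ$ is countably closed in $M$. So every maximal antichain of
$\CC(\lambda)$ in $M[g]$ lies in $M$, hence in $N$, and $(b)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Let $\kappa$ be the measurable cardinal of $L[U]$, and let
$\langle\kappa_n:n<\omega\rangle$ be a Prikry sequence over $L[U]$. Put
\[
E=\{\kappa_{2n}:n<\omega\},\qquad C=\{\kappa_{2n+1}:n<\omega\},\qquad
M=L[U][E].
\]
Then $M$ and $M[C]$ have the same cofinalities and the same reals, and
both satisfy $GCH$.

\begin{claim}
No infinite subset of $C$ is in $M$.
\end{claim}

\begin{proof}
Suppose that $y\subseteq C$ is infinite and is the $\alpha$-th set in
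the canonical well-ordering of $L[U,E]$. Some condition $(a,B)$ in the
generic filter forces that the $\alpha$-th set of $L[U,E]$ is contained
in $C$. Almost all $\kappa_m$ are limit points of $B$. So we can pick
$\kappa_{2n+1}\in y\setminus a$ and replace it by a point of
$B\cap(\kappa_{2n},\kappa_{2n+1})$. The new sequence is still Prikry
generic, and its filter contains $(a,B)$. Its even part is $E$, but its
odd part does not contain $y$. This is a contradiction.
\end{proof}

By Jensen's theorem, extend $M[C]$ to a model $N=L[A]$, where
$A\subseteq\omega_1$, with the same cofinalities and reals. Apply Lemma
\ref{matrix} to get $g$ and $s$ in an extension $N[G]$. Fix in $M$ an
$\omega_1$-sequence of almost disjoint subsets of $\omega$. Over $N[G]$,
use the c.c.c.\ almost disjoint coding forcing to add a real $r$ which
codes $A$ relative to this sequence.

Let $V=M[g]$. Then $V$ satisfies $CH$, and
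$M\subseteq V\subseteq V[r]\subseteq N[G][r]$. The first and the last of
these models have the same cofinalities, so all four do. The model
$V[r]$ contains $A$, and hence $C$. By Lemma \ref{matrix}$(c)$ it
contains $s$, which is $\CC(\lambda)$-generic over $V$.
\end{proof}

\begin{corollary}
The following are equiconsistent:

$(a)$ There are a model $V$ of $CH$ and a real $r$ such that $V[r]$ has
the same cardinals as $V$ and $CH$ fails in $V[r]$.

$(b)$ The same, with cofinalities in place of cardinals.

$(c)$ There is a measurable cardinal.
\end{corollary}

\begin{proof}
Theorem \ref{one} leads from $(c)$ to $(b)$, and $(b)$ implies $(a)$.
The passage from $(a)$ to $(c)$ is the theorem of Shelah quoted in the
introduction.\footnote{If there is no inner model with a measurable
cardinal, then each set of ordinals in $V[r]$ of size at most $\aleph_1$
is covered by a set of $V$ of the same size; see the proof of
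\cite[Theorem 2.9]{GG1}. By the strong covering theorem of \cite{Sh2},
each real then lies in the hull of a countable closed set from $V$, in
the notation of Theorem \ref{count}. So $CH$ passes to $V[r]$ by $(*)$.}
\end{proof}

\section{Models without large cardinals}

Adding $\lambda$-many Cohen reals produces a set $A\subseteq\lambda$
which splits every infinite ground model subset of $\lambda$. Gitik
asked whether such a set can be added to a model of $GCH$ while
preserving cardinals and $GCH$. The question is recorded in
\cite[Question 1.1]{HGE}, where it is answered for $\lambda=\aleph_2$.
We answer it for all $\lambda$, by making one Cohen real look like
$\lambda$-many on a dense family of index sets.

\begin{theorem}\label{local}
Suppose that $V$ satisfies $GCH$, and let $\lambda$ be an infinite
cardinal. There is a generic extension $V_1$ of $V$, with the same
cofinalities and satisfying $GCH$, such that adding one Cohen real to
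$V_1$ produces reals $\langle s_\alpha:\alpha<\lambda\rangle$ with the
following property. Every infinite $Y\subseteq\lambda$ in $V$ has an
infinite subset $Z\in V$ such that $\langle s_\alpha:\alpha\in Z\rangle$
is $\CC(Z)$-generic over $V$.

In particular, $A=\{\alpha:s_\alpha(0)=1\}$ has size $\lambda$, and both
$Y\cap A$ and $Y\setminus A$ are infinite for every such $Y$.
\end{theorem}

We add partitions by initial segments, as in \cite[Section 3]{GG1} and
\cite[Theorem 3.1]{GG2}. In the latter, Prikry sequences are used to get
through the limit stages of the distributivity argument. Here that work
is done by the partitions added at earlier cardinals. The following
notions are absolute between extensions of $V$.

\begin{definition}
$(a)$ A function $f$ from a set of ordinals in $V$ to $\omega$ is
\emph{good} if every infinite $Y\subseteq\dom(f)$ in $V$ has an infinite
subset in $V$ on which $f$ is one-to-one.

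$(b)$ A set $X$ of ordinals is \emph{avoidable} if every infinite set of
ordinals in $V$ has an infinite subset in $V$ which is disjoint from
$X$.
\end{definition}

Each fibre of a good function is avoidable. The union of two good
functions with disjoint domains is good. Fix in $V$ a bijection
$\pi:\omega\times\omega\to\omega$.

\begin{lemma}\label{glue}
Let $\langle J_\gamma:\gamma<\kappa\rangle\in V$ be a sequence of
pairwise disjoint sets of ordinals. Suppose that $h:\kappa\to\omega$ and
all $f_\gamma:J_\gamma\to\omega$ are good, and that $X\subseteq\kappa$
is avoidable. For $\xi\in J_\gamma$ let
\[
f(\xi)=
\begin{cases}
f_\gamma(\xi)&\text{if }\gamma\in X,\\
\pi(h(\gamma),f_\gamma(\xi))&\text{if }\gamma\notin X.
\end{cases}
\]
Then $f$ is good.
\end{lemma}

\begin{proof}
Let $Y\in V$ be an infinite subset of $\dom(f)$. If some
$Y\cap J_\gamma$ is infinite, use the goodness of $f_\gamma$. Otherwise
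$\{\gamma:Y\cap J_\gamma\neq\emptyset\}$ is an infinite set in $V$. It
has an infinite subset $\Gamma\in V$ which misses $X$ and on which $h$
is one-to-one. Then $f$ is one-to-one on
$\{\min(Y\cap J_\gamma):\gamma\in\Gamma\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By increasing $\lambda$ we may assume that it is regular. We define an
Easton support iteration $\langle\PP_\alpha:\alpha\leq\lambda+1\rangle$,
where the coordinates of $\PP_\alpha$ are the infinite regular cardinals
below $\alpha$. At $\omega$ we use Cohen forcing. At an uncountable
$\kappa$ in its support, a condition $p$ has a pair $(\beta,\dot f)$
such that
\begin{itemize}
\item $\beta<\kappa$ is an ordinal, and not merely a name for one,
\item $\dot f$ is a nice $\PP_\kappa$-name, and every condition forces
that $\dot f:\beta\to\omega$ is good.
\end{itemize}
An extension $p'$ of $p$ has there a pair $(\beta',\dot f')$ such that
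$\beta'\geq\beta$ and $p'\res\kappa\Vdash\dot f'\supseteq\dot f$. A
coordinate outside the support is read as $(0,\emptyset)$. By $GCH$ and
induction, $|\PP_\kappa|\leq\kappa$ for every regular $\kappa$.

\begin{lemma}\label{iter}
Let $\kappa\leq\lambda$ be regular in $V$.

$(a)$ $\PP_{\kappa+1}$ has a dense subset of size $\kappa$. It forces
that there are a good function on $\kappa$ and an unbounded avoidable
subset of $\kappa$.

$(b)$ If $\kappa<\alpha\leq\lambda+1$, then every $\kappa$-sequence of
ordinals in $V^{\PP_\alpha}$ belongs to $V^{\PP_{\kappa+1}}$.
\end{lemma}

\begin{proof}
We use induction on $\kappa$.

$(a)$ {\bf Case 1.} $\kappa=\omega$. The identity on $\omega$ is good.
Identify $\omega$ with $2^{<\omega}$, and let $X$ be the set of initial
segments of the Cohen real. An infinite subset of $2^{<\omega}$ in $V$
contains an infinite chain or antichain in $V$, and either of these has
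finite intersection with $X$. So $X$ is avoidable.

{\bf Case 2.} $\kappa>\omega$. Let $\nu<\kappa$ be regular in $V$. By
induction, every $\nu$-sequence of ordinals in $V^{\PP_\kappa}$ is added
by $\PP_{\nu+1}$, which has density $\nu$. Together with
$|\PP_\kappa|\leq\kappa$, this shows that $\PP_\kappa$ preserves
cofinalities. Counting names shows that it forces $\kappa^\nu=\kappa$
for all regular $\nu<\kappa$, and hence $\kappa^{<\kappa}=\kappa$.

In $V^{\PP_\kappa}$ every $\beta<\kappa$ carries a good function. For
regular cardinals this is the induction hypothesis. For a singular
cardinal, split it in $V$ into cofinality many smaller intervals and
apply Lemma \ref{glue} with $X=\emptyset$. For the other ordinals use
bijections from $V$.

It follows that $\PP_{\kappa+1}$ is dense in
$\PP_\kappa*\dot\QQ_\kappa$, where $\QQ_\kappa$ is the poset of good
functions on ordinals less than $\kappa$. This poset has size $\kappa$,
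so $\PP_{\kappa+1}$ has a dense subset of size $\kappa$. The union of
the generic filter on $\QQ_\kappa$ is a function $h:\kappa\to\omega$. It
is good, because every infinite subset of $\kappa$ in $V$ has a bounded
infinite subset in $V$. By density the avoidable set $h^{-1}\{0\}$ is
unbounded.

$(b)$ Let $\dot h$ and $\dot X$ be $\PP_{\kappa+1}$-names for the
function and the set in $(a)$, and let $R\subseteq\PP_{\kappa+1}$ be
dense of size $\kappa$. Let $p\in\PP_\alpha$, and let $\dot\tau_\zeta$,
for $\zeta<\kappa$, be names for ordinals. For each $u\in R$ there are
$\kappa$-many $\gamma$ such that $u$ does not force
$\gamma\notin\dot X$. So we can assign such a $\gamma$, in a one-to-one
way, to every pair $(u,\zeta)\in R\times\kappa$ with
$u\leq p\res(\kappa+1)$.

We define upper parts $q_\gamma$, for $\gamma\leq\kappa$, on the
coordinates in $(\kappa,\alpha)$. At each coordinate their functions
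will be forced by every condition to increase with $\gamma$. Let
$q_0=p\res(\kappa,\alpha)$. If $\gamma$ is not assigned to any pair, let
$q_{\gamma+1}=q_\gamma$.

Suppose that $\gamma$ is assigned to $(u,\zeta)$. Choose
$w_\gamma\leq u^\frown q_\gamma$ deciding $\dot\tau_\zeta$ such that
$w_\gamma\res(\kappa+1)$ forces $\gamma\in\dot X$. Let $\nu>\kappa$ be
in the support of $w_\gamma$, and write $q_\gamma(\nu)=(\beta,\dot f)$
and $w_\gamma(\nu)=(\beta',\dot f')$. We set
$q_{\gamma+1}(\nu)=(\beta',\dot f'')$, where $\dot f''$ names the
extension of $f$ which is given on $[\beta,\beta')$ by
\[
f''(\xi)=
\begin{cases}
f'(\xi)&\text{if }\gamma\in X,\\
\pi(h(\gamma),f'(\xi))&\text{if }\gamma\notin X.
\end{cases}
\]

At limit stages take unions in each coordinate. All the coordinates are
regular cardinals above $\kappa$, so the lengths stay bounded and the
support is still an Easton set. At any coordinate, the intervals
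$[\beta,\beta')$ used so far form a sequence in $V$. By Lemma
\ref{glue}, every condition forces that the union is good. Thus the
construction continues through stage $\kappa$.

Suppose that $\gamma$ is assigned to $(u,\zeta)$, and let
$u'=w_\gamma\res(\kappa+1)$. Since $u'$ forces $\gamma\in\dot X$,
induction on the coordinates gives $u'{}^\frown q_\kappa\leq w_\gamma$.
So for each $\zeta$, the conditions $u'\in\PP_{\kappa+1}$ such that
$u'{}^\frown q_\kappa$ decides $\dot\tau_\zeta$ are dense below
$p\res(\kappa+1)$. Therefore $(p\res(\kappa+1))^\frown q_\kappa$, which
extends $p$, forces that
$\langle\dot\tau_\zeta:\zeta<\kappa\rangle\in V^{\PP_{\kappa+1}}$.
\end{proof}

Let $V_1$ be a generic extension by $\PP_{\lambda+1}$. For every regular
$\nu$ of $V$, Lemma \ref{iter} shows that all $\nu$-sequences of
ordinals in $V_1$ are added by one forcing of density at most $\nu$.
Hence $V_1$ has the same cofinalities as $V$, and $\mu^\nu$ keeps its
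value for all $\mu\geq\nu$. In particular $2^\nu=\nu^+$ for regular
$\nu$, and $2^\mu=\mu^{\cf(\mu)}=\mu^+$ for singular $\mu$.

Fix a good function $F:\lambda\to\omega$ in $V_1$. Add a Cohen real to
$V_1$, view it as a $\CC(\omega)$-generic sequence
$\langle d_n:n<\omega\rangle$, and put $s_\alpha=d_{F(\alpha)}$. Given
$Y$, choose an infinite $Z\subseteq Y$ in $V$ on which $F$ is
one-to-one. Then $\langle s_\alpha:\alpha\in Z\rangle$ is
$\CC(Z)$-generic over $V_1$, and so over $V$. It follows that $A$ splits
$Y$. Finally $|A|=\lambda$, since $A$ meets each of $\lambda$ pairwise
disjoint infinite sets from $V$.
\end{proof}

\begin{remark}
New reals cannot be avoided in Gitik's question, since $A\cap\omega$ is
not in $V$. The passage from $Y$ to $Z$ cannot be avoided either when
$\lambda\geq\aleph_2$, since under $CH$ two of the reals $s_\alpha$ must
be equal.
\end{remark}

\end{document}
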